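\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathbf D}
\newcommand{\kk}{\mathbf k}
\newcommand{\qq}{\mathbf q}
\newcommand{\xx}{\mathbf x}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fF}{\mathfrak F}
\newcommand{\wt}{\widetilde}
\newcommand{\oQ}{\overline Q}
\DeclareMathOperator*{\esssup}{ess\,sup}
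\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Homogenization of hyperbolic equations: a short proof]{A short proof of the operator error estimates\\ for hyperbolic equations with periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_\eps$ be a selfadjoint strongly elliptic second order operator in $L_2(\R^d;\CC^n)$ with $\eps$-periodic coefficients. The operators $\cos(\tau\A_\eps^{1/2})$ and $\A_\eps^{-1/2}\sin(\tau\A_\eps^{1/2})$ differ from their homogenized counterparts by $O(\eps)$ in the $(H^2\to L_2)$- and $(H^1\to L_2)$-norms, respectively. Dorodnyi and Suslina proved that these spaces are optimal in general, and that under additional assumptions they can be replaced by $H^{3/2}$ and $H^{1/2}$. We give a short self-contained proof of all these statements, based on the minimax principle and one test function. For each $s\in[3/2,2]$, the same argument gives a necessary and sufficient condition for the error $O(\eps)$ on $H^s$ and $H^{s-1}$.
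\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the small period limit for hyperbolic systems with periodic coefficients in $\R^d$. General accounts of homogenization theory, including its spectral side, can be found in \cite{BeLP,ZhKO}.

\subsection{The class of operators}
For a periodic function $\varphi$, put $\varphi^\eps(\xx)=\varphi(\xx/\eps)$. We study the following operators in $L_2(\R^d;\CC^n)$:
\begin{equation}\label{ops}
\A_\eps=(f^\eps)^*b(\D)^*g^\eps b(\D)f^\eps,\qquad \A^0=f_0\,b(\D)^*g^0b(\D)f_0 .
\end{equation}
Here $b(\D)$ is a first order matrix operator, $g$ and $f$ are periodic matrices, and $g^0$, $f_0$ are the constant effective matrices; see Section~\ref{s1}. The homogenization error is described by the operators
\begin{equation}\label{J}
\begin{aligned}
J_{1,\eps}(\tau)&=f^\eps\cos(\tau\A_\eps^{1/2})(f^\eps)^{-1}-f_0\cos(\tau(\A^0)^{1/2})f_0^{-1},\\
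J_{2,\eps}(\tau)&=f^\eps\A_\eps^{-1/2}\sin(\tau\A_\eps^{1/2})(f^\eps)^*-f_0(\A^0)^{-1/2}\sin(\tau(\A^0)^{1/2})f_0 .
\end{aligned}
\end{equation}
For $f=\mathbf 1_n$ the outer factors disappear. This case will need no separate treatment.

\subsection{Operator error estimates for hyperbolic equations}
Error estimates in the operator norm go back to the work of Birman and Suslina \cite{BSu1} on the resolvent. The bound
\begin{equation}\label{i1}
\|J_{1,\eps}(\tau)\|_{H^2\to L_2}+\|J_{2,\eps}(\tau)\|_{H^1\to L_2}\le C(1+|\tau|)\eps
\end{equation}
is due to Birman and Suslina \cite{BSu4} for the cosine and to Meshkova \cite{M1} for the sine.

Dorodnyi and Suslina \cite{DSu1} asked whether the spaces in \eqref{i1} can be enlarged. Their answer involves two $(n\times n)$-matrices depending on a direction $\bt\in\Sph$. The first is the effective symbol (the spectral germ) $S(\bt)$. The second is the cubic term $N(\bt)$ introduced in \cite{BSu2,BSu3}. Let $N_0(\bt)$ be the block diagonal part of $N(\bt)$ with respect to the eigenspaces of $S(\bt)$. The main theorem of \cite{DSu1} has two parts.

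(I) Suppose that $N\equiv0$, or that $N_0\equiv0$ and $N$ couples only nonintersecting branches of eigenvalues of $S$. Then \eqref{i1} holds with $H^{3/2}$ and $H^{1/2}$ in place of $H^2$ and $H^1$.

(II) If $N_0\not\equiv0$, then neither of the two Sobolev exponents in \eqref{i1} can be lowered.

\noindent
Later, in \cite{DSu2}, the factor $1+|\tau|$ in (I) was replaced by $(1+|\tau|)^{1/2}$.

The proofs in \cite{DSu1,DSu2} rest on analytic perturbation theory and on the threshold approximations of \cite{BSu1,BSu2}. Part (I) also needs a second order expansion of the square root of the operator and the analysis of eigenvalue clusters from \cite{Su}. Part (II) needs Lipschitz estimates for operator functions with respect to the quasimomentum. Meshkova \cite{M2} found another route to estimates of the form \eqref{i1}: she derives them from approximations of the resolvent with corrector by a Trotter--Kato argument. We know of no proof of (I) and (II) outside the scheme of \cite{DSu1}. For a survey of other approaches to the wave equation, see \cite{ChL}.

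\subsection{Main results}
We prove \eqref{i1}, (I) and (II) for the whole class \eqref{ops}, with the time factor of \cite{DSu2} and with the same dependence of the constants on the data as in \cite{DSu1} (Theorem~\ref{thDS}).

The three statements are cases of one criterion (Theorem~\ref{thC}), which appears to be new. Let $3/2\le s\le2$. The estimate
$$
\|J_{1,\eps}(\tau)\|_{H^s\to L_2}+\|J_{2,\eps}(\tau)\|_{H^{s-1}\to L_2}\le C(1+|\tau|)^{s-1}\eps
$$
holds \emph{if and only if} the matrix element of $N(\bt)$ between any two normalized eigenvectors of $S(\bt)$, with eigenvalues $\gamma$ and $\gamma'$, is $O(|\gamma-\gamma'|^{2-s})$ uniformly in $\bt$. The branches are allowed to intersect. As a by-product we get the converse of (II): if $N_0\equiv0$, then both exponents can always be lowered (Corollary~\ref{corL}).

\subsection{Method}
As in \cite{BSu1,DSu1}, scaling and the Gelfand transformation lead to operators on the cell that depend on the quasimomentum $\kk=t\bt$. After division by $t^2$, such an operator has $n$ bounded eigenvalues $\nu_i$, and all the others are at least $ct^{-2}$. We test the equation for the corresponding eigenfunctions $\varphi_i$ with the usual first order approximation of homogenization theory. The result is that the weighted mean $\zeta_i\in\CC^n$ of $\varphi_i$ satisfies
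\begin{equation}\label{i2}
\bigl(S(\bt)+tN(\bt)\bigr)\zeta_i=\nu_i\zeta_i+O(t^2).
\end{equation}
The rest is linear algebra. The upper bounds come from looking at the largest weighted coordinate of $\zeta_i$ in an eigenbasis of $S(\bt)$. Sharpness comes from letting $\eps\to0$ at a fixed frequency $\kk/\eps$. None of the perturbation-theoretic tools listed above is needed, and no result of the papers quoted above is used in the proofs.

Several ingredients are borrowed. The matrices $N$, $N_0$ and the non-intersection condition come from \cite{BSu2,BSu3,Su,DSu1}. That a trial function with error $O(t^2)$ determines an eigenvalue up to $O(t^4)$ is the classical Rayleigh--Ritz effect. Correctors have been used to approximate Bloch waves, and to study the operators on the cell directly, in many works, for instance \cite{COrVa,CoW,DuGR,LZ}. The passage from a residual and a gap to a bound on an eigenvector follows Davis and Kahan \cite{DavKah}. The divided differences in the sharpness proof are those of the Daletskii--Krein formula \cite{DalKr}.

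\subsection{Plan of the paper}
Chapter~1 deals with the operators on the cell. Section~\ref{s1} contains the definitions. Relation \eqref{i2} is proved in Section~\ref{s2} and applied to the cosine and the sine in Section~\ref{s3}. In Chapter~2 we return to $\R^d$. The main theorems are obtained in Section~\ref{s4}, and the Cauchy problem is treated in Section~\ref{s5}.

\subsection{Notation}
We write $\D=-i\nabla$. The inner product and the norm in $\CC^n$ are $\langle\cdot,\cdot\rangle$ and $|\cdot|$, and a bar denotes the mean value over the cell. The norm in $H^s=H^s(\R^d;\CC^n)$ is $\|(I-\Delta)^{s/2}\,\cdot\,\|_{L_2}$. The letters $C$, $c$ and the symbol $O(\cdot)$ refer to positive constants that depend only on the data \eqref{data} below; any further dependence is indicated. Numbers of statements in \cite{DSu1} refer to the arXiv version.

\section*{Chapter 1. Periodic operators on the cell}

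\section{The class of operators. The effective characteristics}\label{s1}

\subsection{Lattices}
Let $\Gamma\subset\R^d$ be a lattice with cell $\Omega$, and let $\wt\Gamma$ be the dual lattice. Put
$$
\wt\Omega=\{\kk:\ |\kk|<|\kk+\qq|\ \text{for all}\ 0\ne\qq\in\wt\Gamma\},\qquad 2r_0=\min_{0\ne\qq\in\wt\Gamma}|\qq|.
$$
The triangle inequality gives
\begin{equation}\label{BZ}
|\kk+\qq|\ge|\qq|/2\ge r_0,\qquad \kk\in\wt\Omega,\quad 0\ne\qq\in\wt\Gamma .
\end{equation}
For functions on the cell we use the normalized inner product $(u,v)=\overline{\langle u,v\rangle}$ (the mean value) and its norm $\|\cdot\|$. Let $\wt H^1$ be the space of periodic $\CC^n$-valued $H^1$-functions, with $\|u\|_1^2=\|u\|^2+\|\D u\|^2$. Constant functions are identified with vectors in $\CC^n$, and $Pu:=\overline u$.

\subsection{The operators $\A_\eps$}
Let $b(\D)=\sum_{l=1}^db_lD_l$, where $b_l$ are constant $(m\times n)$-matrices such that
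$$
\alpha_0\mathbf 1_n\le b(\bt)^*b(\bt)\le\alpha_1\mathbf 1_n,\qquad\bt\in\Sph,\quad\alpha_0>0 .
$$
Let $g(\xx)>0$ be a $\Gamma$-periodic Hermitian $(m\times m)$-matrix and $f(\xx)$ a $\Gamma$-periodic $(n\times n)$-matrix, with $g^{\pm1},f^{\pm1}\in L_\infty$. All entries may be complex. The operator $\A_\eps$ is generated by the form $\int_{\R^d}\langle g^\eps b(\D)f^\eps u,b(\D)f^\eps u\rangle\,d\xx$, $f^\eps u\in H^1$. By the \emph{data} we mean
\begin{equation}\label{data}
\alpha_0,\quad\alpha_1,\quad\|g\|_{L_\infty},\quad\|g^{-1}\|_{L_\infty},\quad\|f\|_{L_\infty},\quad\|f^{-1}\|_{L_\infty},\quad r_0 .
\end{equation}

\subsection{The forms on the cell}
Put $Q=(ff^*)^{-1}$ and $f_0=\oQ^{\,-1/2}$. Let $\fH$ be the space $L_2(\Omega;\CC^n)$ with the inner product $(u,v)_Q=(Qu,v)$. Its norm $\|\cdot\|_Q$ is equivalent to $\|\cdot\|$. The orthogonal projection of $\fH$ onto the subspace $\CC^n$ of constants is
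\begin{equation}\label{Pi}
\Pi u=\oQ^{\,-1}P(Qu).
\end{equation}
In Chapter~1, orthogonality, adjoints and operator norms are those of $\fH$, also on the subspace $\CC^n$. A star on a matrix still denotes the Hermitian conjugate. For $\kk=t\bt\in\wt\Omega$, where $t=|\kk|$, put
$$
\fa[u,v]=\bigl(g\,b(\D+\kk)u,\,b(\D+\kk)v\bigr),\qquad u,v\in\wt H^1 .
$$

\begin{lemma}\label{lform}
Let $c_*=\alpha_0\|g^{-1}\|_{L_\infty}^{-1}\|f^{-1}\|_{L_\infty}^{-2}$. For $\kk\in\wt\Omega$, $u\in\wt H^1$ and $\zeta\in\CC^n$,
\begin{equation}\label{form}
\fa[u,u]\ge c_*t^2\|u\|_Q^2,\qquad \|u-\Pi u\|_1^2\le C\fa[u,u],\qquad \fa[\zeta,\zeta]\le Ct^2|\zeta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $u=\sum_{\qq}\hat u_\qq e^{i\langle\qq,\xx\rangle}$, then $\fa[u,u]\ge\alpha_0\|g^{-1}\|_{L_\infty}^{-1}\sum_\qq|\kk+\qq|^2|\hat u_\qq|^2$. Since $|\kk+\qq|\ge t$, the first bound follows. By \eqref{BZ} we also get $\|u-Pu\|_1^2\le C\fa[u,u]$. This gives the second bound, because $\|u-\Pi u\|_Q\le\|u-Pu\|_Q$ and $\Pi u-Pu$ is constant. The third bound holds because $b(\D+\kk)\zeta=b(\kk)\zeta$.
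\end{proof}

\subsection{The effective matrix}
By Lemma~\ref{lform} with $\kk=0$ and the Lax--Milgram lemma, there is a unique periodic $(n\times m)$-matrix $\Lambda$ with columns in $\wt H^1$ such that $\overline{Q\Lambda}=0$ and the matrix $\wt g:=g(b(\D)\Lambda+\mathbf 1_m)$ satisfies
\begin{equation}\label{cell}
(\wt g\xi,\,b(\D)v)=0,\qquad\xi\in\CC^m,\quad v\in\wt H^1 .
\end{equation}
Moreover,
\begin{equation}\label{Lam}
\|\Lambda\xi\|_1+\|\wt g\xi\|\le C|\xi|,\qquad\Pi\Lambda\xi=0 .
\end{equation}
The effective matrix $g^0$ is the mean value of $\wt g$. By \eqref{cell}, $\langle g^0\xi,\xi\rangle=(gw,w)$, where $w=\xi+b(\D)\Lambda\xi$ has mean value $\xi$. Hence $g^0$ is Hermitian and $\|g^{-1}\|_{L_\infty}^{-1}\le g^0\le C$. Also $|f_0^{\pm1}|\le\|f^{\pm1}\|_{L_\infty}$. Therefore Lemma~\ref{lform} applies to the pair $(g^0,f_0)$ as well.

\subsection{The matrices $S(\bt)$ and $N(\bt)$}
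Put
\begin{gather*}
S(\bt)=\oQ^{\,-1}b(\bt)^*g^0b(\bt),\qquad N(\bt)=\oQ^{\,-1}b(\bt)^*L(\bt)b(\bt),\\
L(\bt)=|\Omega|^{-1}\int_\Omega\bigl(\Lambda^*b(\bt)^*\wt g+\wt g^{\,*}b(\bt)\Lambda\bigr)\,d\xx .
\end{gather*}
Both $S$ and $N$ are selfadjoint in $\CC^n\subset\fH$ and polynomial in $\bt$. We have $c_*\le S\le C$ and, by \eqref{Lam}, $\|N\|\le C$.

Let $\gamma_1(\bt)\le\dots\le\gamma_n(\bt)$ be the eigenvalues of $S(\bt)$. Let $P^{(l)}(\bt)$ be the orthogonal projection onto the whole eigenspace of $\gamma_l(\bt)$. We define $N_0(\bt)$ as the sum of the blocks $P^{(l)}NP^{(l)}$ over the distinct eigenspaces. In the notation of \cite[Section~8]{DSu1}, $\Lambda=\Lambda_Q$, $\oQ N=\widehat N_Q$ and $\oQ N_0=\widehat N_{0,Q}$. For $f=\mathbf 1_n$, the last two matrices are denoted there by $\widehat N$ and $\widehat N_0$.

The first of the following conditions is our criterion. It depends on a number $s\in[3/2,2]$, and we agree that $0^0=1$. The second is Condition~9.3 of \cite{DSu1}.

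\begin{condition}[$\mathrm H_s$]\label{cH}
There is a number $K$ such that
$$
|(N(\bt)\omega,\omega')_Q|\le K|\gamma-\gamma'|^{2-s}
$$
whenever $\bt\in\Sph$, $S(\bt)\omega=\gamma\omega$, $S(\bt)\omega'=\gamma'\omega'$ and $\|\omega\|_Q=\|\omega'\|_Q=1$.
\end{condition}

\begin{condition}\label{cDS}
$1^\circ$. $N_0\equiv0$.
$2^\circ$. If $j\ne l$ and $\gamma_j(\bt_0)=\gamma_l(\bt_0)$ at some point $\bt_0$, then $P^{(j)}NP^{(l)}\equiv0$ on $\Sph$.
\end{condition}

Under Condition~\ref{cDS}, let $c^\circ$ be the minimum of $c_*$ and of the numbers $n^{-1}|\gamma_j(\bt)-\gamma_l(\bt)|$, taken over all $\bt$ and all pairs with $P^{(j)}NP^{(l)}\not\equiv0$. The functions $\gamma_l$ are continuous, so $c^\circ>0$. The next remark is immediate from the definitions.

\begin{remark}\label{rH}
$1^\circ$. $\mathrm H_2$ always holds, with $K=C$.

$2^\circ$. If $N\equiv0$, then $\mathrm H_{3/2}$ holds with $K=0$. Under Condition~\ref{cDS}, $\mathrm H_{3/2}$ holds with $K=C(c^\circ)^{-1/2}$, since a nonzero matrix element requires $|\gamma-\gamma'|\ge c^\circ$.

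$3^\circ$. If $\mathrm H_s$ holds for some $s<2$, then $N_0\equiv0$: take $\gamma=\gamma'$.
\end{remark}

\section{Threshold approximation}\label{s2}

\subsection{The operator $B(\kk)$}
For $0\ne\kk\in\wt\Omega$, let $B=B(\kk)$ be the selfadjoint operator in $\fH$ generated by the closed form $t^{-2}\fa$. Its resolvent is compact. Let $\nu_1\le\nu_2\le\dots$ be its eigenvalues and $\varphi_1,\varphi_2,\dots$ an orthonormal basis of eigenfunctions. Let $F$ be the orthogonal projection onto $\fF=\operatorname{span}\{\varphi_1,\dots,\varphi_n\}$.

Apply the minimax principle to $\CC^n$ and to its orthogonal complement. By \eqref{form},
\begin{equation}\label{nu}
c_*\le\nu_1\le\dots\le\nu_n\le C,\qquad\nu_{n+1}\ge ct^{-2}.
\end{equation}
For $\zeta\in\CC^n$ we have $t^2\nu_{n+1}\|(I-F)\zeta\|_Q^2\le\fa[\zeta,\zeta]$. Thus \eqref{form} and \eqref{nu} give
\begin{equation}\label{proj}
\|(I-F)\Pi\|\le Ct,\qquad\|(I-\Pi)B^{-1/2}\|\le Ct,\qquad\|(I-\Pi)F\|\le Ct .
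\end{equation}
Here the second inequality follows from the second bound in \eqref{form}, and it implies the third because $\nu_n\le C$.

\subsection{The main lemma}

\begin{lemma}\label{lmain}
Let $\kk=t\bt\in\wt\Omega$ and $0<t\le1$. Then
\begin{equation}\label{main}
\|(S(\bt)+tN(\bt))\Pi\varphi-\Pi B\varphi\|_Q\le Ct^2\|\varphi\|_Q,\qquad\varphi\in\fF .
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in\CC^n$ put $u_\zeta=\zeta+\Lambda b(\kk)\zeta$ and $w_\zeta=b(\kk)\Lambda b(\kk)\zeta$. Then $\Pi u_\zeta=\zeta$, $\|w_\zeta\|\le Ct^2|\zeta|$, and
$$
g\,b(\D+\kk)u_\zeta=\wt g\,b(\kk)\zeta+gw_\zeta .
$$
By \eqref{cell}, for every $v\in\wt H^1$ we have
$$
\fa[u_\zeta,v]=(\wt g\,b(\kk)\zeta,\,b(\kk)v)+(gw_\zeta,\,b(\D+\kk)v).
$$
In particular,
\begin{equation}\label{a1}
|\fa[u_\zeta,v]|\le Ct^2|\zeta|\,\|v\|_1 .
\end{equation}
Taking $v=u_\eta$ with $\eta\in\CC^n$, and noting that $b(\kk)u_\eta=b(\kk)\eta+w_\eta$, we get
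\begin{equation}\label{a2}
\begin{aligned}
\fa[u_\zeta,u_\eta]&=(\wt g\,b(\kk)\zeta,b(\kk)\eta)+(\wt g\,b(\kk)\zeta,w_\eta)+(w_\zeta,\wt g\,b(\kk)\eta)+(gw_\zeta,w_\eta)\\
&=t^2\bigl((S+tN)\zeta,\eta\bigr)_Q+O(t^4|\zeta||\eta|).
\end{aligned}
\end{equation}

Now let $\varphi\in\fF$ and $\|\varphi\|_Q=1$. Then $B\varphi\in\fF$ and $\|B\varphi\|_Q\le C$. Put $\zeta=\Pi\varphi$ and $\rho=\varphi-u_\zeta$. Since $\Pi\rho=0$, the bounds \eqref{form} and \eqref{a1} give
$$
c\|\rho\|_1^2\le\fa[\rho,\rho]=t^2(B\varphi,\rho)_Q-\fa[u_\zeta,\rho]\le Ct^2\|\rho\|_1 .
$$
Hence $\|\rho\|_1\le Ct^2$, and $|\fa[\rho,u_\eta]|\le Ct^4|\eta|$ by \eqref{a1}. Together with \eqref{a2} this yields
$$
(B\varphi,u_\eta)_Q=t^{-2}\bigl(\fa[u_\zeta,u_\eta]+\fa[\rho,u_\eta]\bigr)=\bigl((S+tN)\zeta,\eta\bigr)_Q+O(t^2|\eta|).
$$
On the other hand, by \eqref{Lam} and the last inequality in \eqref{proj},
$$
(B\varphi,u_\eta)_Q=(\Pi B\varphi,\eta)_Q+\bigl((I-\Pi)B\varphi,\Lambda b(\kk)\eta\bigr)_Q=(\Pi B\varphi,\eta)_Q+O(t^2|\eta|).
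$$
Comparing the two expressions, we obtain \eqref{main}.
\end{proof}

Let $\omega_1,\dots,\omega_n$ be an orthonormal basis of $\CC^n$ with $S(\bt)\omega_l=\gamma_l\omega_l$. Put $z_{il}=(\varphi_i,\omega_l)_Q$, so that $|z_{il}|\le1$ and $\Pi\varphi_i=\sum_jz_{ij}\omega_j$. For $\varphi=\varphi_i$, Lemma~\ref{lmain} gives
\begin{equation}\label{star}
(\nu_i-\gamma_l)z_{il}=t\,(N(\bt)\Pi\varphi_i,\omega_l)_Q+O(t^2),\qquad 1\le i,l\le n .
\end{equation}

\subsection{The limit $\kk\to0$}\label{slim}
Let $\kk\to0$ along a sequence on which $\bt\to\bt_0$. After passing to a subsequence, we may assume that
$$
\nu_i\to\nu_i^\circ,\qquad\Pi\varphi_i\to\zeta_i^\circ,\qquad\gamma_l\to\gamma_l^\circ,\qquad\omega_l\to\omega_l^\circ,\qquad 1\le i,l\le n .
$$
The vectors $\zeta_i^\circ$ are orthonormal by \eqref{proj}, and $S(\bt_0)\zeta_i^\circ=\nu_i^\circ\zeta_i^\circ$ by \eqref{main}. Thus \emph{both $\{\zeta_i^\circ\}$ and $\{\omega_l^\circ\}$ are orthonormal eigenbases of $S(\bt_0)$.}

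\begin{remark}
In the introduction to \cite{DSu1}, the hypotheses are expressed through the Taylor coefficients $\mu_i(\bt)$ of the first $n$ band functions, $t^2\nu_i=\nu_i^\circ t^2+\mu_it^3+O(t^4)$. This is the same thing. Indeed, keep $\bt$ and the basis $\{\omega_l\}$ fixed. For each $l$ with $\gamma_l=\nu_i^\circ$, divide \eqref{star} by $t$ and pass to the limit. We get $(N\zeta_i^\circ,\omega_l)_Q=\mu_i(\zeta_i^\circ,\omega_l)_Q$, that is, $N_0\zeta_i^\circ=\mu_i\zeta_i^\circ$. So $N_0(\bt)=0$ exactly when all $\mu_i(\bt)$ vanish.
\end{remark}

\section{Approximation of the operators $\cos(\sigma B^{1/2})$ and $B^{-1/2}\sin(\sigma B^{1/2})$}\label{s3}

For $\sigma\in\R$ put
$$
h_1(\nu)=\cos(\sigma\nu^{1/2}),\qquad h_2(\nu)=\nu^{-1/2}\sin(\sigma\nu^{1/2}).
$$
The derivatives of these functions with respect to $\nu$ satisfy
\begin{equation}\label{h}
|h_p^{(j)}(\nu)|\le C(1+|\sigma|)^j,\qquad\nu\ge c_*,\quad j=0,1,2,\quad p=1,2 .
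\end{equation}
We have to estimate
$$
E_p(\kk,\sigma)=\bigl\|\bigl(h_p(B(\kk))-h_p(S(\bt))\bigr)\Pi\bigr\|,\qquad0\ne\kk\in\wt\Omega .
$$
By \eqref{h}, $E_p\le C$. So it suffices to prove the upper bounds below for $t\le1$.

\subsection{The general case and the case where $N\equiv0$}
The next statement is a special case of Proposition~\ref{pH}, except that its constants do not depend on $n$. It is included for that reason only.

\begin{proposition}\label{pD}
We have $E_p(\kk,\sigma)\le Ct(1+|\sigma|)$. If $N\equiv0$, then $E_p(\kk,\sigma)\le Ct(1+|\sigma|)^{1/2}$.
\end{proposition}

\begin{proof}
Let $V:\CC^n\to\fF$ be the restriction of $F$; its adjoint is the restriction of $\Pi$. By Lemma~\ref{lmain}, the operator $R=BV-VS$ satisfies $\|R\|\le t\|N\|+Ct^2$. As a function of $\sigma$, the operator $W=h_p(B)V-Vh_p(S)$ solves the problem
$$
\partial_\sigma^2W+BW=-R\,h_p(S),\qquad W|_{\sigma=0}=\partial_\sigma W|_{\sigma=0}=0 .
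$$
Since $B\ge c_*$, the Duhamel formula gives $\|W\|\le C|\sigma|\,\|R\|$. By \eqref{proj}, $E_p\le\|W\|+Ct$. Hence
$$
E_p\le C\bigl(t+|\sigma|t\|N\|+|\sigma|t^2\bigr),
$$
which proves the first claim. If $N\equiv0$, use also $E_p\le C$ and $\min\{1,|\sigma|t^2\}\le|\sigma|^{1/2}t$.
\end{proof}

\subsection{The case where Condition $\mathrm H_s$ holds}

\begin{lemma}\label{lH}
Suppose that $\mathrm H_s$ holds, and let $\beta=s-1\in[1/2,1]$. Then for $0<t\le1$
$$
|\nu_i-\gamma_l|^{\beta}\,|z_{il}|\le(2nK+C)\,t,\qquad1\le i,l\le n .
$$
\end{lemma}

\begin{proof}
Fix $i$, and put $d_j=|\nu_i-\gamma_j|$, $z_j=|z_{ij}|\le1$. Choose $l$ for which $d_l^\beta z_l$ is largest. We may assume that $d_l^\beta z_l>t$, since otherwise there is nothing to prove. Then
\begin{equation}\label{max}
t\le d_l^{1-\beta},\qquad d_j^{1-\beta}z_j\le d_l^{1-\beta}\quad\text{for all }j .
\end{equation}
The first inequality holds because $d_l^{1-\beta}\ge t^{(1-\beta)/\beta}\ge t$. The second is clear if $d_j\le d_l$. If $d_j>d_l$, then the maximality of $d_l^\beta z_l$ and the inequality $1-2\beta\le0$ give
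$$
d_j^{1-\beta}z_j=d_j^{1-2\beta}\,d_j^\beta z_j\le d_l^{1-2\beta}\,d_l^\beta z_l\le d_l^{1-\beta}.
$$
By $\mathrm H_s$, we have $|(N\omega_j,\omega_l)_Q|\le K(d_j^{1-\beta}+d_l^{1-\beta})$. Therefore \eqref{star} and \eqref{max} imply
$$
d_lz_l\le tK\sum_{j=1}^n\bigl(d_j^{1-\beta}+d_l^{1-\beta}\bigr)z_j+Ct^2\le(2nK+C)\,t\,d_l^{1-\beta}.
$$
It remains to divide by $d_l^{1-\beta}$.
\end{proof}

\begin{proposition}\label{pH}
Under Condition $\mathrm H_s$ we have $E_p(\kk,\sigma)\le C_K\,t(1+|\sigma|)^{s-1}$, where $C_K$ depends only on the data, $n$ and $K$.
\end{proposition}

\begin{proof}
By \eqref{h} with $j=0,1$, we have $|h_p(\nu)-h_p(\gamma)|\le C(1+|\sigma|)^{s-1}|\nu-\gamma|^{s-1}$ for $\nu,\gamma\ge c_*$. Write
$$
\bigl(h_p(B)-h_p(S)\bigr)\omega_l=\sum_{i=1}^n\bigl(h_p(\nu_i)-h_p(\gamma_l)\bigr)(\omega_l,\varphi_i)_Q\,\varphi_i+\bigl(h_p(B)-h_p(\gamma_l)\bigr)(I-F)\omega_l .
$$
The sum is estimated by Lemma~\ref{lH}, and the last term is $O(t)$ by \eqref{proj}.
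\end{proof}

\subsection{Sharpness: the necessity of Condition $\mathrm H_s$}

\begin{proposition}\label{pN}
Let $3/2\le s<2$, $\tau>0$ and $p\in\{1,2\}$. Suppose that there is a number $M$ such that, for every sufficiently small $\eps$,
\begin{equation}\label{hyp}
E_p(\kk,\tau t/\eps)\le M\,t\,(t/\eps)^{s-1}\qquad\text{for almost all }\kk\in\wt\Omega\text{ with }t\ge\eps .
\end{equation}
Then $\mathrm H_s$ holds.
\end{proposition}

\begin{proof}
Let $h_p[\nu,\gamma]=\int_0^1h_p'(\gamma+y(\nu-\gamma))\,dy$ be the divided difference of $h_p$. It is continuous in $(\sigma,\nu,\gamma)$. By \eqref{star},
\begin{equation}\label{dd}
\begin{aligned}
\bigl(\varphi_i,(h_p(B)-h_p(S))\omega_l\bigr)_Q&=h_p[\nu_i,\gamma_l]\,(\nu_i-\gamma_l)z_{il}\\
&=t\,h_p[\nu_i,\gamma_l]\,\bigl((N\Pi\varphi_i,\omega_l)_Q+O(t)\bigr).
\end{aligned}
\end{equation}

Fix $\bt_0\in\Sph$ and $\sigma>\tau$. A set of full measure is dense. Hence there is a sequence of pairs $(\eps,\kk)$ satisfying the inequality in \eqref{hyp} such that $\eps\to0$ and $\tau\kk/\eps\to\sigma\bt_0$. Use \eqref{dd} with the parameter $\tau t/\eps$ in $h_p$, divide by $t$, and pass to the limit as in Subsection~\ref{slim}. We obtain
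$$
|h_p[\nu_i^\circ,\gamma_l^\circ]|\,|(N(\bt_0)\zeta_i^\circ,\omega_l^\circ)_Q|\le M(\sigma/\tau)^{s-1}.
$$
Let $\omega,\omega'$ be normalized eigenvectors of $S(\bt_0)$ with eigenvalues $\gamma,\gamma'$. Expanding $\omega$ in the basis $\{\zeta_i^\circ\}$ and $\omega'$ in the basis $\{\omega_l^\circ\}$, we see that
\begin{equation}\label{nec}
|h_p[\gamma,\gamma']|\,|(N(\bt_0)\omega,\omega')_Q|\le nM(\sigma/\tau)^{s-1}\qquad\text{for all }\sigma>\tau .
\end{equation}

It remains to choose $\sigma$. Put $\delta=|\gamma-\gamma'|$. Call a number $\sigma>\max\{1,\tau\}$ admissible if $h_p(\gamma)=0$. The admissible numbers form an arithmetic progression with step $\pi\gamma^{-1/2}\le\pi c_*^{-1/2}$. For such $\sigma$ we have $|h_p'(\gamma)|=\frac12\sigma\gamma^{-p/2}\ge c\sigma$. So, by \eqref{h},
$$
|h_p[\gamma,\gamma']|\ge c\sigma-C\sigma^2\delta\ge c\sigma/2\qquad\text{if }\sigma\delta\le c_1:=c/(2C).
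$$
Now \eqref{nec} gives
$$
|(N(\bt_0)\omega,\omega')_Q|\le M'\sigma^{s-2}\qquad\text{for every admissible }\sigma\text{ with }\sigma\delta\le c_1,
$$
where $M'$ does not depend on $\bt_0,\omega,\omega'$.

If $\delta=0$, let $\sigma\to\infty$; the matrix element vanishes. There is a number $\delta_0>0$, depending only on the data and $\tau$, such that for $0<\delta\le\delta_0$ the interval $[c_1/(2\delta),c_1/\delta]$ contains an admissible $\sigma$. This $\sigma$ gives the bound $M'(2\delta/c_1)^{2-s}$. Finally, if $\delta>\delta_0$, the matrix element is at most $\|N\|\le C(\delta/\delta_0)^{2-s}$.
\end{proof}

\section*{Chapter 2. Homogenization of hyperbolic equations}

\section{Approximation of the operators $\cos(\tau\A_\eps^{1/2})$ and $\A_\eps^{-1/2}\sin(\tau\A_\eps^{1/2})$}\label{s4}

\subsection{Scaling and the direct integral}
For $1\le s\le2$ and $r>0$ put
$$
s_1=s,\qquad s_2=s-1,\qquad m_1(r)=(1+r^2)^{-s/2},\qquad m_2(r)=r^{-1}(1+r^2)^{-(s-1)/2}.
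$$
Below $r=t/\eps$.

\begin{lemma}\label{lred}
Let $\mathcal E_p=\esssup_{\kk\in\wt\Omega}m_p(r)E_p(\kk,\tau r)$. For $p=1,2$, $\tau\in\R$ and $\eps>0$,
$$
c(\mathcal E_p+\eps)\le\|J_{p,\eps}(\tau)\|_{H^{s_p}\to L_2}+\eps\le C(\mathcal E_p+\eps).
$$
\end{lemma}

\begin{proof}
We apply two unitary maps in turn: the scaling $u\mapsto\eps^{d/2}u(\eps\,\cdot)$ and the Gelfand transformation
$$
u\mapsto|\wt\Omega|^{-1/2}\sum_{\mathbf a\in\Gamma}e^{-i\langle\kk,\xx+\mathbf a\rangle}u(\xx+\mathbf a),\qquad\xx\in\Omega,\quad\kk\in\wt\Omega .
$$
They turn $\D$, $g^\eps$, $f^\eps$ into $\eps^{-1}(\D+\kk)$, $g$, $f$, acting on periodic functions. Multiplication by $f$ is unitary from $L_2(\Omega;\CC^n)$ onto $\fH$. Hence $f^\eps\A_\eps(f^\eps)^{-1}$ becomes the direct integral of the operators $r^2B(\kk)$.

In the same way, $f_0\A^0f_0^{-1}$ becomes the direct integral of $r^2B^0(\kk)$, where $B^0$ is constructed from $(g^0,f_0)$ as $B$ is from $(g,f)$. On constants, $B^0$ acts as $S(\bt)$. The operator $(I-\Delta)^{-1}$ becomes the direct integral of $\mathcal R=\eps^2(|\D+\kk|^2+\eps^2)^{-1}$.

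Since $ff^*=Q^{-1}$, the norm $\|J_{p,\eps}(\tau)\|_{H^{s_p}\to L_2}$ equals the essential supremum over $\kk$ of the $L_2(\Omega)$-operator norm of $T_p$, where, with $\sigma=\tau r$,
$$
T_1=\bigl(h_1(B)-h_1(B^0)\bigr)\mathcal R^{s/2},\qquad T_2=r^{-1}\bigl(h_2(B)Q^{-1}-h_2(B^0)\oQ^{\,-1}\bigr)\mathcal R^{(s-1)/2}.
$$
We have $0\le\mathcal R\le I$ and $\mathcal RP=P\mathcal R=(1+r^2)^{-1}P$. By \eqref{BZ}, $\mathcal R^{1/2}(I-P)=O(\eps)$. As $s\ge1$, it follows that
$$
T_1=m_1(r)\bigl(h_1(B)-h_1(S)\bigr)P+O(\eps).
$$
Next, $\|h_2(B)(I-\Pi)\|\le\|B^{-1/2}(I-\Pi)\|\le Ct$ by \eqref{proj}, and $\Pi Q^{-1}=\oQ^{\,-1}P$ by \eqref{Pi}. Hence $h_2(B)Q^{-1}=h_2(B)\oQ^{\,-1}P+O(t)$. The same argument for $(g^0,f_0)$ gives $h_2(B^0)\oQ^{\,-1}=h_2(S)\oQ^{\,-1}P+O(t)$. Since $t/r=\eps$,
$$
T_2=m_2(r)\bigl(h_2(B)-h_2(S)\bigr)\oQ^{\,-1}P+O(\eps).
$$
The norms of the two leading terms are comparable with $m_p(r)E_p(\kk,\tau r)$.
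\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thC}
Let $3/2\le s\le2$. The following statements are equivalent.

$1^\circ$. Condition $\mathrm H_s$ holds.

$2^\circ$. There is a constant $\mathcal C$ such that for all $\tau\in\R$ and $\eps>0$
\begin{equation}\label{est}
\|J_{1,\eps}(\tau)\|_{H^s\to L_2}+\|J_{2,\eps}(\tau)\|_{H^{s-1}\to L_2}\le\mathcal C(1+|\tau|)^{s-1}\eps .
\end{equation}

$3^\circ$. For some $\tau\ne0$, at least one of the two norms in \eqref{est} is $O(\eps)$ as $\eps\to0$, with a constant that may depend on $\tau$ and on the operator.

The constant $\mathcal C$ depends only on the data \eqref{data}, $n$ and $K$. If $s=2$, or if $s=3/2$ and $N\equiv0$, it depends only on the data.
\end{theorem}

\begin{proof}
Suppose that $1^\circ$ holds. By Proposition~\ref{pH},
$$
E_p(\kk,\tau r)\le C_K\,\eps r(1+|\tau|r)^{s-1}\le C_K\,\eps(1+|\tau|)^{s-1}\,r(1+r^2)^{(s-1)/2}.
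$$
Since $m_p(r)\,r(1+r^2)^{(s-1)/2}\le1$, Lemma~\ref{lred} gives \eqref{est}. In the two special cases, use Proposition~\ref{pD} instead of Proposition~\ref{pH}.

Clearly, $2^\circ$ implies $3^\circ$.

Suppose that $3^\circ$ holds for $J_{p,\eps}$. We may assume that $s<2$, because $\mathrm H_2$ always holds. We may also assume that $\tau>0$, because $J_{1,\eps}$ is even and $J_{2,\eps}$ is odd in $\tau$. By Lemma~\ref{lred}, the ratio $\mathcal E_p/\eps$ is bounded for small $\eps$. For $r\ge1$ we have $m_p(r)^{-1}\le2r^s$, and $\eps r^s=t\,r^{s-1}$. So \eqref{hyp} holds, and Proposition~\ref{pN} gives $1^\circ$.
\end{proof}

\subsection{The general case, the improvement, and sharpness}
The next theorem contains the main results of \cite{DSu1}, namely Theorems 11.1--11.3, 11.5--11.8 and 11.10 there. The powers of $1+|\tau|$ in part $2^\circ$ are smaller than in \cite{DSu1}; for $\kappa=1$ they are those of \cite{DSu2}.

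\begin{theorem}\label{thDS}
Let $J_{1,\eps}$ and $J_{2,\eps}$ be the operators \eqref{J}.

$1^\circ$. For $0\le\kappa\le1$, $\tau\in\R$ and $\eps>0$,
$$
\|J_{1,\eps}(\tau)\|_{H^{2\kappa}\to L_2}\le C(1+|\tau|)^{\kappa}\eps^\kappa,\qquad\|J_{2,\eps}(\tau)\|_{H^{\kappa}\to L_2}\le C(1+|\tau|)\eps^\kappa .
$$
The constant depends only on the data \eqref{data}.

$2^\circ$. Suppose that $N\equiv0$, or that Condition~\ref{cDS} holds. Then for the same $\kappa$, $\tau$, $\eps$,
$$
\|J_{1,\eps}(\tau)\|_{H^{3\kappa/2}\to L_2}\le\mathcal C(1+|\tau|)^{\kappa/2}\eps^\kappa,\qquad\|J_{2,\eps}(\tau)\|_{H^{\kappa/2}\to L_2}\le\mathcal C(1+|\tau|)^{1-\kappa/2}\eps^\kappa .
$$
If $N\equiv0$, then $\mathcal C$ depends only on the data. Under Condition~\ref{cDS}, it depends also on $n$ and $c^\circ$.

$3^\circ$. Suppose that $N_0(\bt_0)\ne0$ for some $\bt_0\in\Sph$. Let $\tau\ne0$, $0\le s<2$ and $0\le s'<1$. Then neither $\eps^{-1}\|J_{1,\eps}(\tau)\|_{H^s\to L_2}$ nor $\eps^{-1}\|J_{2,\eps}(\tau)\|_{H^{s'}\to L_2}$ is bounded as $\eps\to0$.
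\end{theorem}

\begin{proof}
For $\kappa=1$, parts $1^\circ$ and $2^\circ$ follow from Theorem~\ref{thC} and Remark~\ref{rH}($1^\circ$,\,$2^\circ$). For $\kappa=0$ they follow from the spectral theorem, which gives
\begin{equation}\label{triv}
\|J_{1,\eps}(\tau)\|_{L_2\to L_2}\le2\|f\|_{L_\infty}\|f^{-1}\|_{L_\infty},\qquad\|J_{2,\eps}(\tau)\|_{L_2\to L_2}\le2\|f\|_{L_\infty}^2|\tau| .
\end{equation}
The remaining values of $\kappa$ are obtained by interpolation in the Sobolev scale.

The norms in $3^\circ$ do not increase when the Sobolev exponent grows. So, if one of the two quantities were bounded, statement $3^\circ$ of Theorem~\ref{thC} would hold with some exponent in $[3/2,2)$. Then $N_0\equiv0$ by Remark~\ref{rH}($3^\circ$), contrary to the assumption.
\end{proof}

Operators with $N_0\not\equiv0$, including systems of isotropic elasticity, are exhibited in \cite[Sections 6, 13, 14]{DSu1}.

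\subsection{The case where $N_0\equiv0$}
We conclude with the converse of Theorem~\ref{thDS}($3^\circ$). It uses the \L ojasiewicz inequality \cite[Corollary~2.6.7]{BoCRo}: if $u$, $v$ are continuous semialgebraic functions on a compact semialgebraic set, and $v$ vanishes wherever $u$ does, then $|v|^q\le\mathrm{const}\,|u|$ for some positive integer $q$.

\begin{corollary}\label{corL}
Estimate \eqref{est} holds for some $s\in[3/2,2)$ if and only if $N_0\equiv0$.
\end{corollary}

\begin{proof}
Necessity has already been proved. Suppose that $N_0\equiv0$. The tuples $(\bt,\gamma,\gamma',\omega,\omega')$ appearing in Condition~\ref{cH} form a compact real algebraic set. On this set, the polynomial $v=|(N(\bt)\omega,\omega')_Q|^2$ vanishes wherever $u=(\gamma-\gamma')^2$ does. Hence $v^q\le\mathrm{const}\,u$, and we may take $q\ge2$ because $v$ is bounded. This is $\mathrm H_s$ with $s=2-1/q$.
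\end{proof}

\section{Homogenization of the Cauchy problem}\label{s5}

Let $\mathbf z_\eps$ be the solution of the problem
$$
Q^\eps\partial_\tau^2\mathbf z_\eps=-b(\D)^*g^\eps b(\D)\mathbf z_\eps+\mathbf F,\qquad\mathbf z_\eps|_{\tau=0}=\boldsymbol\phi,\qquad Q^\eps\partial_\tau\mathbf z_\eps|_{\tau=0}=\boldsymbol\psi .
$$
Let $\mathbf z_0$ solve the same problem with $\oQ$ and $g^0$ in place of $Q^\eps$ and $g^\eps$. By the Duhamel formula,
\begin{equation}\label{Duh}
\mathbf z_\eps(\tau)-\mathbf z_0(\tau)=J_{1,\eps}(\tau)\boldsymbol\phi+J_{2,\eps}(\tau)\boldsymbol\psi+\int_0^\tau J_{2,\eps}(\tau-\tau')\mathbf F(\tau')\,d\tau' .
\end{equation}
Theorem~\ref{thC} therefore implies the following result.

\begin{corollary}\label{corC}
Suppose that $\mathrm H_s$ holds. Let $\boldsymbol\phi\in H^s$, $\boldsymbol\psi\in H^{s-1}$ and $\mathbf F\in L_{1,\mathrm{loc}}(\R;H^{s-1})$. Then
$$
\|\mathbf z_\eps(\tau)-\mathbf z_0(\tau)\|_{L_2}\le\mathcal C(1+|\tau|)^{s-1}\eps\bigl(\|\boldsymbol\phi\|_{H^s}+\|\boldsymbol\psi\|_{H^{s-1}}+\|\mathbf F\|_{L_1((0,\tau);H^{s-1})}\bigr).
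$$
\end{corollary}

For less regular data, insert Theorem~\ref{thDS} into \eqref{Duh}. For data in $L_2$, the convergence $\mathbf z_\eps(\tau)\to\mathbf z_0(\tau)$ in $L_2$ follows from \eqref{triv} and density.

As an example, take the acoustics equation, where $n=1$, $b(\D)=\D$, and $g$ is real and symmetric. Then $\Lambda$ is purely imaginary and $\wt g$ is real. The number $N(\bt)$ is thus both real and purely imaginary, so it vanishes, as was observed in \cite{BSu3}. Hence Corollary~\ref{corC} applies with $s=3/2$.

\begin{thebibliography}{DavKah}

\bibitem[BeLP]{BeLP} Bensoussan A., Lions J.-L., Papanicolaou G., \emph{Asymptotic analysis for periodic structures}, North-Holland, Amsterdam, 1978.

\bibitem[BSu1]{BSu1} Birman M.~Sh., Suslina T.~A., \emph{Second order periodic differential operators. Threshold properties and homogenization}, St.~Petersburg Math. J. \textbf{15} (2004), no.~5, 639--714.

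\bibitem[BSu2]{BSu2} Birman M.~Sh., Suslina T.~A., \emph{Threshold approximations with corrector for the resolvent of a factorized operator family}, St.~Petersburg Math. J. \textbf{17} (2006), no.~5, 745--762.

\bibitem[BSu3]{BSu3} Birman M.~Sh., Suslina T.~A., \emph{Homogenization with corrector term for periodic elliptic differential operators}, St.~Petersburg Math. J. \textbf{17} (2006), no.~6, 897--973.

\bibitem[BSu4]{BSu4} Birman M.~Sh., Suslina T.~A., \emph{Operator error estimates in the homogenization problem for nonstationary periodic equations}, St.~Petersburg Math. J. \textbf{20} (2009), no.~6, 873--928.

\bibitem[BoCRo]{BoCRo} Bochnak J., Coste M., Roy M.-F., \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[ChL]{ChL} Cherednichenko K., Lim Y.-S., \emph{Operator aspects of wave propagation through periodic media}, arXiv:2504.01769.

\bibitem[COrVa]{COrVa} Conca C., Orive R., Vanninathan M., \emph{Bloch approximation in homogenization and applications}, SIAM J. Math. Anal. \textbf{33} (2002), no.~5, 1166--1198.

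\bibitem[CoW]{CoW} Cooper S., Waurick M., \emph{Fibre homogenisation}, arXiv:1706.00645.

\bibitem[DalKr]{DalKr} Daletskii Yu.~L., Krein S.~G., \emph{Integration and differentiation of functions of Hermitian operators and applications to the theory of perturbations}, Amer. Math. Soc. Transl. (2) \textbf{47} (1965), 1--30.

\bibitem[DavKah]{DavKah} Davis C., Kahan W.~M., \emph{The rotation of eigenvectors by a perturbation.~III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem[DSu1]{DSu1} Dorodnyi M.~A., Suslina T.~A., \emph{Spectral approach to homogenization of hyperbolic equations with periodic coefficients}, J.~Differential Equations \textbf{264} (2018), 7463--7522; arXiv:1708.00859.

\bibitem[DSu2]{DSu2} Dorodnyi M.~A., Suslina T.~A., \emph{Homogenization of hyperbolic equations with periodic coefficients in $\R^d$: sharpness of the results}, St.~Petersburg Math. J. \textbf{32} (2021), no.~4, 605--703; arXiv:2007.13177.

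\bibitem[DuGR]{DuGR} Duerinckx M., Gloria A., Ruf M., \emph{A spectral ansatz for the long-time homogenization of the wave equation}, arXiv:2303.07684.

\bibitem[LZ]{LZ} Lim Y.-S., \v Zubrini\'c J., \emph{An operator-asymptotic approach to periodic homogenization for equations of linearized elasticity}, arXiv:2308.00594.

\bibitem[M1]{M1} Meshkova Yu.~M., \emph{On operator error estimates for homogenization of hyperbolic systems with periodic coefficients}, J.~Spectr. Theory \textbf{11} (2021), no.~2, 587--660.

\bibitem[M2]{M2} Meshkova Yu.~M., \emph{Variations on the theme of the Trotter--Kato theorem for homogenization of periodic hyperbolic systems}, arXiv:1904.02781.

\bibitem[Su]{Su} Suslina T.~A., \emph{Spectral approach to homogenization of nonstationary Schr\"odinger-type equations}, J.~Math. Anal. Appl. \textbf{446} (2017), no.~2, 1466--1523.

\bibitem[ZhKO]{ZhKO} Zhikov V.~V., Kozlov S.~M., Oleinik O.~A., \emph{Homogenization of differential operators and integral functionals}, Springer, Berlin, 1994.

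\end{thebibliography}

\end{document}
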